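# The sharp form of Crites's finiteness theorem for affine permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crites proved that finitely many affine permutations of period $n\ge2$ avoid a pattern $p$ if and only if $p$ avoids 321. For every such $p$ and every $n$, we find the exact maximum Coxeter length of an avoider. For the patterns of each size that maximize this length, we count the avoiders exactly. Size four gives Crites's conjecture on 3412 and 4123. For arbitrary patterns, we determine the degree of growth of the set of avoiders. We also prove new cases of a conjecture of Madras and Troyka.

## 1. Introduction

Let $\widetilde S_n$ be the group of bijections $\omega:\mathbb Z\to\mathbb Z$ with $\omega(i+n)=\omega(i)+n$ and $\sum_{i=1}^n(\omega(i)-i)=0$, and let $\ell$ be its Coxeter length. Write $\widetilde S_n(p)$ and $S_n(p)$ for the sets of affine and ordinary permutations avoiding $p$. Let $L(p)=\lim|S_n(p)|^{1/n}$ be the Stanley–Wilf limit.

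Put $I_a=12\cdots a$ and $J_a=a\cdots21$. The symbols $\oplus$ and $\ominus$ denote direct and skew sums, so $3412=I_2\ominus I_2$ and $4123=I_1\ominus I_3$. A pattern is *indecomposable* if it is not a nontrivial direct sum.

### Previous results

* Crites [5] proved that, for $n\ge2$, the set $\widetilde S_n(p)$ is finite if and only if $p$ avoids 321. If $p\in S_m$ has $l$ left-to-right maxima, his proof gives $\ell(\omega)\le(m^{l+1}+2)\binom n2$. For 3412 he states the bound $3\binom n2$. Billey and Crites [2] obtained $2\binom n2$ when both 3412 and 4231 are avoided.
* Crites enumerated the avoiders of patterns of size three. He conjectured a formula for 3142, and also conjectured
$$|\widetilde S_n(3412)|=|\widetilde S_n(4123)|=\frac13\sum_{k=0}^n\binom nk^2\binom{2k}k.\tag{1}$$
Madras and Troyka [9] found the generating function for 3142. We know of no earlier proof of (1).
* Jones [7] proved that the length generating function of $\widetilde S_n(p)$ is always rational, and characterized the patterns for which its coefficients are periodic.
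* Let $\mathcal B_n(p)$ consist of the $\omega\in\widetilde S_n(p)$ with $|\omega(i)-i|<n$ for all $i$. Madras and Troyka proved $|\mathcal B_n(p)|\le3^n|S_n(p)|$ and conjectured that $|\mathcal B_n(p)|^{1/n}\to L(p)$ for indecomposable $p$. They proved this for increasing oscillations, including 2413 and 3142 [9], and for decreasing patterns [10].

### New results

Define $Z_k\in\widetilde S_2$ by $Z_k(i)=i+(-1)^ik$. The *width* $\kappa(p)$ of a 321-avoiding pattern $p$ is the least $k\ge0$ such that $Z_k$ contains $p$. Proposition 5 gives an explicit formula for it.

**Theorem 1.** *Let $p\in S_m$ avoid 321, let $m,n\ge2$, and put $\kappa=\kappa(p)$.*

*(a) We have $\kappa\le m-1$, with equality exactly when $p=I_a\ominus I_b$ for some $a,b\ge1$.*

*(b) If $\kappa=0$, then $\widetilde S_n(p)$ is empty. If $\kappa=1$, it consists of the identity. If $\kappa\ge2$, then*
$$\max_{\omega\in\widetilde S_n(p)}\ell(\omega)=\binom n2+(\kappa-2)\left\lfloor\frac{n^2}4\right\rfloor .$$

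*(c) We have $|\widetilde S_n(p)|\le\kappa^{n-1}|S_n(p)|$.*

Crites's length bound can be superexponential in $m$. Theorem 1 replaces it by the exact value, which is at most linear in $m$.

For the extremal patterns in (a), we also obtain the exact count. Let
$$A_d(n)=\sum_{n_1+\dots+n_d=n}\binom{n}{n_1,\dots,n_d}^2$$
be the number of pairs of words in $\{1,\dots,d\}^n$ that are rearrangements of each other. By convention $A_0(0)=1$, and $A_0(n)=0$ for $n>0$.

**Theorem 2.** *For all $a,b,n\ge1$, with $d=a+b-1$,*
$$|\widetilde S_n(I_a\ominus I_b)|=\frac{A_d(n)}{d}.$$

The case $d=3$ is conjecture (1). For fixed $n$ and $d\to\infty$ we have $A_d(n)/d\sim d^{n-1}n!$, so Theorem 1(c) is asymptotically attained in this regime.

The next theorem extends Crites's dichotomy to a statement about all patterns. Let $H=\{x\in\mathbb R^n:\sum x_i=0\}$. Let $N_n(p)$ be the set of $x\in H$ for which no occurrence of $p$ lies on the union of the lines $\{(t,t+x_i):t\in\mathbb R\}$, $1\le i\le n$.

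**Theorem 3.** *Fix $n\ge2$ and a pattern $p$ with at least one descent. Then $N_n(p)$ is a finite union of explicit rational polyhedral cones. If $\delta$ is its dimension, then*
$$\#\{\omega\in\widetilde S_n(p):\ell(\omega)\le R\}=\Theta(R^{\delta})\qquad(R\to\infty).$$
*If $p$ has $e$ descents and its longest decreasing subsequence has length $k$, then*
$$\min(n,k-1)-1\le\delta\le\min(n,e)-1.$$

Crites's theorem describes the case $\delta=0$.

**Theorem 4.** *The Madras–Troyka conjecture holds for $I_a\ominus J_b\ominus I_c$ whenever $a,c\ge1$ and $b\ge0$. It also holds for every indecomposable pattern of size four, except possibly 4231.*

We do not settle that conjecture in general.

## 2. Preliminaries

We identify permutations with their plots and use compass directions in the plane.

**Standardization.** Let $P\subset\mathbb Z^2$ have at most one point in each row and column, and consist of $s\ge1$ orbits under translation by $(n,n)$. Number its occupied columns consecutively, giving the first positive one the number 1. Number its occupied rows consecutively as well. This gives a bijection $\beta$ with $\beta(i+s)=\beta(i)+s$. Since $\sum_{i=1}^s(\beta(i)-i)$ is divisible by $s$, exactly one choice of row numbering puts $\beta$ in $\widetilde S_s$. We call this $\beta$ the *standardization* of $P$.

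**Strands.** The plot of $\omega\in\widetilde S_n$ consists of $n$ orbits, called *strands*. For $1\le i<j\le n$, put
$$k_{ij}=\left\lfloor\frac{\omega(j)-\omega(i)}n\right\rfloor,\qquad c_{ij}=|k_{ij}|.$$
Shi's formula [13, Lemma 4.2.2] states that $\ell(\omega)=\sum_{i<j}c_{ij}$.

The point $(j+tn,\omega(j)+tn)$ is to the right of $(i,\omega(i))$ exactly when $t\ge0$, and above it exactly when $t\ge-k_{ij}$. So each point of either strand forms an inversion with exactly $c_{ij}$ points of the other. We say that the strands *cross* $c_{ij}$ times.

Every element of $\widetilde S_2$ is $Z_k$ for some $k\in\mathbb Z$. Its strands cross $|k|$ times, and $Z_{-k}$ is a diagonal translate of $Z_k$. Hence
$$\text{two strands that cross }c\text{ times are together order-isomorphic to }Z_c.\tag{2}$$

**Direct sums.** As Crites observed, an affine permutation contains $p$ if and only if it contains every indecomposable summand of $p$. Indeed, occurrences of the summands can be translated far apart along the diagonal.

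**Difference constraints.** We use the following standard fact. Given weights $\theta$ on the arcs of a finite digraph, the system $t_v-t_u\ge\theta(u\to v)$ is solvable if and only if every cycle has total weight at most zero. A solvable system with integer weights has an integer solution. Throughout, cycles are simple and directed.

For a pattern $p$, let $G_p$ be the following digraph on its points. Each point has a *horizontal* arc to the next point in position and a *vertical* arc to the next point in value, when these exist. Parallel arcs are allowed.

## 3. Proof of Theorem 1

### The width

Let $q$ be indecomposable, 321-avoiding and of size at least two. Its inversion graph is connected, and no point has other points both northwest and southeast of it.

Call $(i,q(i))$ *upper* if $q(i)>i$ and *lower* if $q(i)<i$. The difference $q(i)-i$ is the number of points to the southeast minus the number to the northwest. So every point is upper or lower, and every inversion is an upper point followed by a lower point. In particular, the points of each type form an increasing sequence.

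For a cycle $C$ of $G_q$, define:

* $\lambda(C)$, the number of its arcs that do not go from an upper point to a lower point;
* $\nu(C)$, the number of its vertical lower-to-upper arcs minus the number of its vertical upper-to-lower arcs.

**Proposition 5.** *Every cycle satisfies $\nu(C)\ge1$. For $k\ge0$, the permutation $Z_k$ contains $q$ if and only if $k\nu(C)\ge\lambda(C)$ for every cycle $C$. Consequently*
$$\kappa(q)=\max_C\left\lceil\frac{\lambda(C)}{\nu(C)}\right\rceil .$$

This is a quantitative version of Waton's theorem that 321-avoiding permutations can be drawn on two parallel lines [15]. The use of cycles parallels Pirlot's treatment of semiorders [11].

*Proof.* By piecewise linear interpolation, choose increasing bijections $U,V:\mathbb R\to\mathbb R$ whose graphs pass through the upper and lower points respectively, with $U(t)>t>V(t)$ for all $t$. Then $F=V^{-1}\circ U$ is increasing and $F(t)>t$.

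Consider an arc from position $i$ to position $i'$. If it is vertical and upper-to-lower, then $i'>F(i)$. If it is vertical and lower-to-upper, then $i'>F^{-1}(i)$. In all other cases $i'>i$. Composing these inequalities around $C$ gives $i>F^{-\nu(C)}(i)$. Hence $\nu(C)\ge1$.

Every inversion of $Z_k$ has its left point at an even position and its right point at an odd position. So an occurrence of $q$ must put each upper point $u$ at a position $2z_u$ and each lower point $v$ at a position $2z_v+1$, with all $z$'s integers. These points form an occurrence exactly when $z$ increases along each arc by at least the following amount.

| | same type | upper to lower | lower to upper |
|---|---|---|---|
| horizontal | $1$ | $0$ | $1$ |
| vertical | $1$ | $k$ | $1-k$ |

The total around $C$ is $\lambda(C)-k\nu(C)$. The criterion for difference constraints finishes the proof. ∎

For any 321-avoiding $p$, it follows that $\kappa(p)$ is the largest width of an indecomposable summand, where $\kappa(1)=0$. It also follows that $Z_k$ contains $p$ for all $k\ge\kappa(p)$. By (2),
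$$\omega\in\widetilde S_n(p)\quad\Longrightarrow\quad c_{ij}\le\kappa(p)-1\ \text{ for all }i<j.\tag{3}$$

### Part (a)

Since $\nu(C)\ge1$, every cycle contains points of both types, and hence an upper-to-lower arc. Thus $\lambda(C)\le|C|-1$, and $\kappa(q)\le|q|-1$ for each summand $q$. This proves the inequality and shows that equality requires $p$ to be indecomposable.

For $m=2$, equality therefore forces $p=21$. For $m\ge3$, it requires a cycle with $\lambda(C)=m-1$ and $\nu(C)=1$. Such a cycle visits every point and has exactly one arc in each direction between the two types. It therefore visits all upper points in increasing order and then all lower points in increasing order. Since $\nu(C)=1$, the upper-to-lower arc is horizontal and the lower-to-upper arc is vertical. So all upper points are northwest of all lower points, and $p=I_a\ominus I_b$.

Conversely, in $I_a\ominus I_b$ follow all the horizontal arcs and return by one vertical arc. This cycle has $\lambda=m-1$ and $\nu=1$.

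### Part (b)

The cases $\kappa\le1$ follow from (3) and the fact that $Z_0$ is the identity. Suppose $\kappa\ge2$, and put
$$M(s)=\binom s2+(\kappa-2)\left\lfloor\frac{s^2}4\right\rfloor.$$

*Upper bound.* For $i<j<l$, the integers $k_{ij},k_{jl},-k_{il}$ have sum $0$ or $-1$. Name them $\alpha,\beta,\gamma$ so that $\alpha\beta\ge0$. Then $|\alpha|+|\beta|=|\alpha+\beta|\le|\gamma|+1$, so the three crossing numbers sum to at most $2|\gamma|+1$. Therefore, among any three strands, the two smaller crossing numbers sum to at most one more than the largest.

We show by induction that any $s$ strands of an avoider have at most $M(s)$ crossings in total. This is trivial for $s\le1$. Otherwise, choose two of the $s$ strands with the largest crossing number. By (3), they cross at most $\kappa-1$ times. By the previous paragraph, each remaining strand crosses these two at most $\kappa$ times in total. Removing the pair therefore removes at most
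$$\kappa-1+(s-2)\kappa=M(s)-M(s-2)$$
crossings. This completes the induction, and $s=n$ gives $\ell(\omega)\le M(n)$.

*Construction.* In $Z_{\kappa-1}$, replace each point at an even position by a decreasing block of size $\lceil n/2\rceil$. Replace each point at an odd position by a decreasing block of size $\lfloor n/2\rfloor$. Standardize to obtain $\omega\in\widetilde S_n$.

Two strands through the same block cross once. The other $\lfloor n^2/4\rfloor$ pairs cross $\kappa-1$ times. Hence $\ell(\omega)=M(n)$.

Let $q$ be an indecomposable summand of $p$ of width $\kappa$. Then $|q|\ge\kappa+1\ge3$. Since $Z_{\kappa-1}$ avoids $q$, an occurrence of $q$ in $\omega$ must use at least two points from some block. It cannot use three, because $q$ avoids 321. As the inversion graph of $q$ is connected, some point of the occurrence outside the block is inverted with one of the two. It is then inverted with both, which gives a 321, a contradiction. So $\omega$ avoids $q$, and hence $p$.

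### Part (c)

Assume $\kappa\ge1$. By (3), any two of $\omega(1),\dots,\omega(n)$ differ by less than $\kappa n$. Subtract their minimum from each. The resulting set consists of $0$ and one member of each nonzero residue class modulo $n$ in the interval $(0,\kappa n)$. There are $\kappa^{n-1}$ such sets.

The sum condition determines the minimum. The order of the values is given by an element of $S_n(p)$, as in the encoding used in [9]. This proves (c). ∎

## 4. Proof of Theorem 2

### Placements on periodic boards

Regard the elements of $\mathbb Z^2$ as square cells. For $r\ge1$, an *$r$-board* is a nonempty proper subset $B\subset\mathbb Z^2$ that is closed under moving north or west and is invariant under translation by $\pm(r,r)$. For some constant $K$, it contains all cells with $y-x\ge K$ and no cells with $y-x\le-K$. So each column has a lowest cell and each row has a rightmost cell.

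A *placement* is a subset of $B$, invariant under the same translations, with exactly one cell in every row and column. A *$j$-chain* is an increasing sequence of $j$ cells of the placement whose bounding rectangle lies in $B$.

**Lemma 6.** *For every $r$-board and every $k\ge0$, exactly $A_k(r)$ placements have no $(k+1)$-chain.*

We use Fomin's growth diagrams, in the edge-labelled form due to Viennot. See Krattenthaler [8] for finite boards, and Dobner [6] for a different, cylindric use of growth diagrams in pattern avoidance.

Label the edges of cells by nonnegative integers. The allowed cells are:

* *neutral cells*, where top and bottom have label $i$, left and right have label $j$, and either $i\ne j$ or $i=j=0$;
* *cells of level $i\ge1$*, where top and left have label $i-1$, and bottom and right have label $i$.

Any bottom and right labels determine a unique allowed cell. So do any top and left labels, except that $(0,0)$ permits both a neutral cell and a cell of level 1.

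We need one classical fact.

**(FS)** *Suppose a finite rectangle of allowed cells has label 0 along its top and left boundaries. Then its largest label equals the maximum length of a southwest-to-northeast sequence of level-1 cells.*

Indeed, the rules above are Fomin's local rules [14, §7.13], started from the northwest corner. An edge label records the row in which the partitions at its two ends differ, with 0 for equal partitions. The partition at the southeast corner is the Robinson–Schensted shape of the level-1 cells. The largest label is its number of rows, so (FS) is Schensted's theorem.

*Proof of Lemma 6.* A *diagram* is a periodic labelling of the edges of $B$ in which all cells are allowed. The *terminal label* of a column is the label of its bottom edge, and that of a row is the label of its rightmost edge. Every periodic choice of terminal labels extends to a unique diagram: fill in the cells in increasing order of $y-x$.

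Going north in a column, or west in a row, the label drops from $i$ to $i-1$ at a cell of level $i$ and is otherwise unchanged. So every row and column has a *limit label*. By periodicity, all cells with $y-x$ sufficiently large carry only limit labels. Call the diagram *reduced* if all limit labels are zero.

*Step 1: a diagram is reduced exactly when the $r$ terminal column labels and the $r$ terminal row labels in a period form the same multiset.*

For $i\ge1$, the number of translation orbits of level-$i$ cells equals
$$\#\{\text{columns mod }r\text{ with terminal label}\ge i\}-\#\{\text{columns mod }r\text{ with limit label}\ge i\}.$$
It also equals the same expression for rows. Hence the two terminal multisets agree if and only if the two limit multisets agree.

No $i>0$ is the limit label of both a column and a row. Otherwise that column would meet a sufficiently high translate of that row in a cell with all four labels equal to $i$, which is not allowed. So the limit multisets agree exactly when all limit labels are zero.

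*Step 2: reduced diagrams with positive terminal labels correspond bijectively to placements.*

In such a diagram, every row and column has exactly one level-1 cell. These cells form a placement.

Conversely, given a placement, put zeros on all cells with $y-x$ sufficiently large. Fill in the other cells in decreasing order of $y-x$, choosing level 1 exactly at the cells of the placement. This is possible because such a cell has no level-1 cell above it or to its left, so its top and left labels are zero. The result is periodic and has positive terminal labels. It is the only reduced diagram with these level-1 cells.

*Step 3: the largest terminal label is the maximum length of a chain.*

Apply (FS) to sufficiently large rectangles whose southeast cell lies in $B$. These rectangles lie in $B$ and have zeros on their top and left boundaries. Every edge and every chain lies in one of them. So the maximum chain length is the largest label in the diagram, which is attained by a terminal label.

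The required placements thus correspond to pairs of words in $\{1,\dots,k\}^r$ with the same multiset of letters. ∎

### A recurrence

Write $f_{a,b}(n)=|\widetilde S_n(I_a\ominus I_b)|$. The next proof adapts the colouring argument of Backelin, West and Xin [1] to the periodic setting.

**Lemma 7.** *For $a,b,n\ge1$,*
$$f_{a,b}(n)=\sum_{r=0}^{n-1}\binom nr\binom{n-1}r A_{a-1}(r)\,f_{1,b}(n-r).$$

*Proof.* Given $\omega\in\widetilde S_n$, let $W$ be the set of cells having an occurrence of $I_b$ in $\omega$ strictly to their southeast. This is an $n$-board. Colour the points of $\omega$ in $W$ red and the other points blue. The blue points avoid $1\ominus I_b$. They include the right-to-left minima, so the number $r$ of red strands is less than $n$.

Every cell of $W$ has an entirely blue occurrence of $I_b$ to its southeast. To see this, use induction on the finite number of points southeast of the cell. If an occurrence contains a red point, apply the induction hypothesis to that point. Thus the blue points determine $W$.

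If $r\ge1$, restricting $W$ to the red rows and columns gives an $r$-board, on which the red points form a placement. An $a$-chain of this placement is exactly an occurrence of $I_a$ in $\omega$ with an occurrence of $I_b$ southeast of all its points. So $\omega$ avoids $I_a\ominus I_b$ if and only if there is no $a$-chain.

An avoider with $r$ red strands therefore yields the following data.

1. The red columns modulo $n$. There are $\binom nr$ choices.
2. The standardization $\beta$ of the blue points. There are $f_{1,b}(n-r)$ choices.
3. For $1\le j\le n-r$, the number of red rows between the blue rows numbered $j$ and $j+1$ in $\beta$. These nonnegative numbers sum to $r$, so there are $\binom{n-1}r$ choices.
4. A placement with no $a$-chain on the resulting board. There are $A_{a-1}(r)$ choices, by Lemma 6 if $r\ge1$ and trivially if $r=0$.

Conversely, any choices in 1–3 determine the blue points and the red rows and columns, up to a common vertical translation. Define $W$ using blue occurrences of $I_b$, and add red points according to any choice in 4. Exactly one vertical translate of the resulting periodic bijection lies in $\widetilde S_n$.

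It remains to check that this permutation has the intended colouring. If an occurrence of $I_b$ southeast of a cell uses a red point, then the cell is northwest of that point and so already lies in $W$. Adding the red points therefore does not enlarge $W$. The red points lie in $W$, and the blue points do not, because $\beta$ avoids $1\ominus I_b$. So the two constructions are mutually inverse. ∎

### Solving the recurrence

Fix $b$, and suppose that $f_{1,b}(s)=A_b(s)/b$ for all $s\ge1$. Since $\binom{n-1}r=\frac{n-r}n\binom nr$, Lemma 7 gives
$$
\begin{aligned}
f_{a,b}(n)&=\sum_{r=0}^n\frac{n-r}{bn}\binom nr^2A_{a-1}(r)A_b(n-r)\\
&=\sum_{n_1+\dots+n_d=n}\frac{n_1+\dots+n_b}{bn}\binom n{n_1,\dots,n_d}^2
=\frac{A_d(n)}d .
\end{aligned}
$$
The last equality follows from symmetry in $n_1,\dots,n_d$.

The supposition holds for $b=1$, because only the identity avoids 21. Hence $f_{a,1}(n)=A_a(n)/a$ for all $a$. Taking inverses shows that $f_{1,b}=f_{b,1}$. The supposition therefore holds for every $b$, and Theorem 2 follows. ∎

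## 5. Proof of Theorem 3

The inequalities used here are a continuous counterpart of those of Jones [7]. Let $m=|p|$. The graph $G_p$ has a cycle, because $p$ has an inversion.

Let $\gamma$ assign an index in $\{1,\dots,n\}$ to each point of $p$, and place the point $v$ at $(t_v,t_v+x_{\gamma(v)})$. Define the *gap* of an arc $u\to v$ to be $t_v-t_u$ if the arc is horizontal, and $t_v-t_u+x_{\gamma(v)}-x_{\gamma(u)}$ if it is vertical. The placed points realize $p$ exactly when all gaps are positive.

The sum of the gaps around a cycle $C$ is the integer linear form
$$\varphi_{\gamma,C}(x)=\sum_{\substack{u\to v\text{ in }C\\ \text{vertical}}}\bigl(x_{\gamma(v)}-x_{\gamma(u)}\bigr).$$
By the criterion for difference constraints, all gaps can be made at least $\varepsilon$ if and only if $\varphi_{\gamma,C}(x)\ge\varepsilon|C|$ for every $C$. Hence
$$N_n(p)=\bigcup_{(C_\gamma)}\{x\in H:\varphi_{\gamma,C_\gamma}(x)\le0\text{ for all }\gamma\},\tag{4}$$
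where the union is over all choices of one cycle $C_\gamma$ for each $\gamma$.

Encode $\omega\in\widetilde S_n$ by the integer vector $x\in H$ with $x_i=\omega(i)-i$. Shi's formula gives
$$\ell(\omega)=\frac1n\sum_{i<j}|x_i-x_j|+O_n(1),$$
and the sum is a norm on $H$.

*Lower bound.* Every $x\in N_n(p)\cap n\mathbb Z^n$ encodes an affine permutation. Its plot lies on the corresponding lines, so it avoids $p$. A rational cone of dimension $\delta$ contains $\Omega(R^\delta)$ such vectors of norm at most $R$.

*Upper bound.* Let $x$ encode $\omega$, and suppose that some $\gamma$ satisfies $\varphi_{\gamma,C}(x)\ge mn$ for all $C$. Choose the $t_v$ so that all gaps are at least $n$. Round each $t_v$ down to the nearest integer congruent to $\gamma(v)$ modulo $n$. Each gap changes by less than $n$, so it stays positive. The placed points now belong to $\omega$, and hence $\omega$ contains $p$.

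The vector of an avoider therefore lies in one of the polyhedra obtained from (4) by replacing $0$ with $mn$. By the Minkowski–Weyl theorem, each of these is the sum of a polytope and the corresponding cone in (4). So the vectors of avoiders lie within bounded distance of finitely many subspaces of dimension at most $\delta$. Only $O(R^\delta)$ such integer vectors have norm $O(R)$.

*Bounds on $\delta$.* A decreasing subsequence of length $k$ needs $k$ distinct lines. So $N_n(p)$ contains every $x\in H$ with at most $k-1$ distinct coordinates.

On the other hand, $p$ can be drawn on any $e+1$ distinct lines of slope 1. Give its $j$th point height $\varepsilon p(j)$, with $\varepsilon>0$ small, and put its successive ascending runs on successive lines from left to right. So every $x\in N_n(p)$ has at most $e$ distinct coordinates. Taking dimensions gives both bounds. ∎

## 6. Proof of Theorem 4

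For indecomposable $p$, periodic extension embeds $S_n(p)$ in $\mathcal B_n(p)$. It therefore suffices to bound $|\mathcal B_n(p)|$ by a polynomial in $n$ times $L(p)^n$.

### The patterns $I_a\ominus J_b\ominus I_c$

Backelin, West and Xin [1] proved that $|S_n(I_j\oplus\sigma)|=|S_n(J_j\oplus\sigma)|$ for every $\sigma$. Regev [12] proved that $L(I_m)=(m-1)^2$. Reverse $p=I_a\ominus J_b\ominus I_c$ and apply the first result at both ends, using symmetry. This gives $L(p)=(a+b+c-1)^2$.

If $b=0$, the required bound follows from Theorem 2 and $A_d(n)\le d^{2n}$.

For $b\ge1$ we use a splitting argument of the kind found in [3, 4]. Suppose a periodic point set avoids $\alpha\ominus1\ominus\beta$. The points with an occurrence of $\beta$ to their southeast avoid $\alpha\ominus1$, and the other points avoid $1\ominus\beta$. Both sets are periodic.

Applying this $b$ times splits $\omega\in\mathcal B_n(p)$ into $b+1$ periodic parts, possibly empty. One part avoids $I_a\ominus1$, one avoids $1\ominus I_c$, and the other $b-1$ avoid 21. By Theorem 2, such a part with $s$ strands has at most $a^{2s}$, $c^{2s}$ or $1$ possible standardizations, respectively.

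The permutation $\omega$ is determined by the columns and rows of each part modulo $n$, the standardizations, and the value at the first positive position of each nonempty part. Each of these values has fewer than $2n$ possibilities. Hence
$$
|\mathcal B_n(p)|\le(2n)^{b+1}\sum_{n_0+\dots+n_b=n}\binom n{n_0,\dots,n_b}^2a^{2n_0}c^{2n_b}\le(2n)^{b+1}(a+b+c-1)^{2n}.
$$

### Patterns of size four

There are thirteen indecomposable patterns of size four. The family above covers 2341, 3412, 4123, 3421, 4312 and 4321. The patterns 2413 and 3142 are covered by [9]. Apart from 4231, this leaves 4132, 2431, 3241 and 4213. These four are equivalent under inversion and rotation by $180^\circ$, both of which preserve boundedness. So let $p=4132$.

Let $E_{h,n}$ be the set of $\pi\in S_{n+h}(p)$ whose last $h$ entries increase and whose $h$ smallest entries also increase. For $\pi\in E_{h,n}$ and $\pi'\in E_{h,n'}$, form the composition
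$$\rho=(\pi\oplus I_{n'})\circ(I_n\oplus\pi').$$
The smallest $n+h$ entries of $\rho$ form $\pi$ and include its first $n$ entries. The last $n'+h$ entries have pattern $\pi'$.

An occurrence of $p$ begins with its largest entry, so it would lie wholly in one of these two sets. Thus $\rho\in E_{h,n+n'}$, and $\rho$ determines $\pi$ and $\pi'$. It follows that $|E_{h,n}|^t\le|S_{tn+h}(p)|$ for all $t\ge1$. Letting $t\to\infty$ gives
$$|E_{h,n}|\le L(p)^n.\tag{5}$$

Now let $\omega\in\mathcal B_n(p)$. Choose a right-to-left minimum at a position $x\in\{1,\dots,n\}$, and put $y=\max_{i\le x}\omega(i)$. Let $Q$ be the set of points with position greater than $x$ and value at most $y$, and let $h=|Q|$. Boundedness gives $|y-x|<n$ and $h<2n$.

The set $Q$ is increasing. Otherwise the point of value $y$, the point at position $x$, and an inversion in $Q$ would form 4132.

Let $P$ be the set of points with position greater than $x$ and value at most $y+n$. From left to right, $P$ consists of the points in columns $x+1,\dots,x+n$, followed by $Q+(n,n)$. From bottom to top, it consists of $Q$, followed by the points in rows $y+1,\dots,y+n$. Its pattern $\pi$ therefore lies in $E_{h,n}$.

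The data $(x,y,h,\pi)$ determine $\omega$. Indeed, for $j\le h$, translation by $(n,n)$ sends the $j$th lowest point of $P$ to its $(n+j)$th point from the left. Start at the point in column $x+i$, where $1\le i\le n$, and apply this rule until reaching a point outside $Q$. The value of that point is determined by $y$ and $\pi$. Subtracting $n$ for each step recovers $\omega(x+i)$.

By (5), we conclude that $|\mathcal B_n(4132)|\le4n^3L(4132)^n$. ∎
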